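\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Xbar}{\overline{X}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Supp}{Supp}
\numberwithin{equation}{section}

\begin{document}

\title[Finite generation for slc pairs]{Finite generation of relative log canonical algebras of slc pairs of any Kodaira dimension}
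\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\Delta_X)$ be a semi-log-canonical pair, proper over a scheme $T$. We prove that its relative log canonical algebra is finitely generated if it is so over an open subset of $T$ meeting the image of every log center on the conductor. This removes all the other geometric hypotheses from a finite generation theorem of Landi, including bigness. The result follows from a criterion valid in every Kodaira dimension: the algebra is finitely generated if and only if its asymptotic vanishing order is attained along each divisor of negative discrepancy centered on the conductor.

We also show that the locus in $T$ where finite generation fails is closed, and we determine its possible components in terms of the conductor. The general case uses the recent good minimal model theorem for log canonical pairs. The case where the normalization has a log canonical model does not.
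\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\Delta_X)$ be a pair and $f\colon X\to T$ a proper morphism. The \emph{relative log canonical algebra} is
\[
R_X:=R(X/T,K_X+\Delta_X)=\bigoplus_{m\geq0}f_*\cO_X(\lfloor m(K_X+\Delta_X)\rfloor).
\]
It is finitely generated for klt pairs by \cite{BCHM}, and for log canonical (lc) pairs by the recent good minimal model theorem \cite{OpenAI,HJL}. For the \emph{semi-log-canonical} (slc) pairs of moduli theory it need not be: Koll\'ar found a counterexample among normal crossing surfaces \cite{Kol11}.

An slc pair is described by its normalization $(\Xbar,D_{\Xbar}+\Delta_{\Xbar})$ and an involution $\mu$ of the normalized conductor $D^n_{\Xbar}$. The algebra $R_X$ consists of the sections on $\Xbar$ whose residues are compatible with $\mu$. Ambro and Koll\'ar \cite{AK} showed that the minimal model program of $\Xbar$ descends to $X$ when its exceptional locus contains no log center lying on the conductor $D_X$. Landi \cite[Theorem 1.1]{Landi} proved an extension theorem in the spirit of Hacon--Xu \cite{HX13}. He takes $f$ projective, $T$ semi-normal, and a dense open $T^0\subset T$ whose preimage meets every log center on $D_X$. He shows that $R_X$ is finitely generated under four further assumptions:
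\begin{itemize}
\item $(X,\Delta_X)$ is semi-dlt;
\item it has a good stable model over $T^0$, so that $K_X+\Delta_X$ is big there;
\item the exceptional locus of the map to this model contains no stratum of the conductor;
\item the normalization has a log canonical model over $T$.
\end{itemize}
The same statement for complex analytic spaces is \cite[Theorem 1.1]{Landi2}. We work with schemes, and we show that finite generation extends from $T^0$ to $T$ without any of these assumptions.

\begin{theorem}\label{thm:main}
Let $(X,\Delta_X)$ be an slc pair and $f\colon X\to T$ a proper morphism, where $T$ is separated and essentially of finite type over $\CC$. Let $T^0\subset T$ be an open subscheme such that $X^0:=f^{-1}(T^0)$ meets every log center of $(X,\Delta_X)$ lying on $D_X$.

Then $R_X$ is finitely generated if and only if $R_X|_{T^0}$ is finitely generated.
\end{theorem}

We deduce this from a criterion that also has content when $T$ is a point. If $m(K_X+\Delta_X)$ is Cartier, let $\fb_m\subset\cO_X$ be its base ideal relative to $T$. For a divisor $E$ over $X$, with center $c_X(E)$, put
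\[
\sigma_E:=\inf_{m>0}\tfrac1m\ord_E(\fb_m)\in[0,\infty].
\]
We say that $\sigma_E$ is \emph{attained} if the infimum is a minimum. This is the case if $\sigma_E=\infty$, or if $c_X(E)$ is not contained in the relative stable base locus. Let
\[
N_X:=\{t\in T:\ R_X\otimes\cO_{T,t}\text{ is not finitely generated over }\cO_{T,t}\}.
\]

\begin{theorem}\label{thm:criterion}
Let $f\colon(X,\Delta_X)\to T$ be as in Theorem~\ref{thm:main}. Then $R_X$ is finitely generated if and only if $\sigma_E$ is attained for every divisor $E$ over $X$ with
\[
a(E,X,\Delta_X)<0\qquad\text{and}\qquad c_X(E)\subset D_X.
\]
More precisely, there are finitely many such divisors $E_1,\dots,E_k$, with $k\geq0$ and no $\sigma_{E_j}$ attained, such that $N_X=\bigcup_jf(c_X(E_j))$. The algebra $R_X$ is finitely generated over the open set $T\smallsetminus N_X$.
\end{theorem}

The main step is to show that $R_X$ always has the asymptotic vanishing orders of the log canonical algebra of a \emph{normal} pair. In general this pair is not the normalization; see Example~\ref{ex:nonbig}.

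\begin{theorem}\label{thm:model}
Suppose in addition that $T$ is affine and of finite type. Let $X'$ be the union of the components of $\Xbar$ that do not map into the stable base locus of $K_X+\Delta_X$. There is an lc pair $(Y,\Theta)$, projective over $T$ and birational to $X'$ over $T$, such that $K_Y+\Theta$ is semi-ample and
\[
a(E,Y,\Theta)=a(E,X,\Delta_X)+\sigma_E
\]
for every divisor $E$ over $X'$. The algebra $R_X$ is finitely generated if and only if its elements generate some multiple of $K_Y+\Theta$.
\end{theorem}

Finally, we find the exact form of the hypothesis on $T^0$ in terms of the conductor. Let $(B,\Gamma)$ be an lc pair proper over $T$. A \emph{polar center} of $(B,\Gamma)$ is either a component of $B$ not contained in the relative stable base locus, or the center of a divisor $F$ with $a(F,B,\Gamma)+\sigma_F<0$. The inequality says that some log pluricanonical form has a pole along $F$. By adjunction, the polar centers of the \emph{conductor pair} $(D^n_{\Xbar},\Diff_{D^n_{\Xbar}}(\Delta_{\Xbar}))$ map onto log centers of $(X,\Delta_X)$.

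\begin{theorem}\label{thm:optimal}
Let $T$ be affine and of finite type over $\CC$.
\begin{enumerate}
\item For every slc pair proper over $T$, the set $N_X$ is a finite union of images of polar centers of the conductor pair.
\item Let $(B,\Gamma)$ be an irreducible lc pair projective over $T$, and $W$ a polar center. There is an slc pair $(X,\Delta_X)$ projective over $T$, with two components glued along a crepant birational model of $(B,\Gamma)$, such that $N_X$ is the image of $W$.
\end{enumerate}
\end{theorem}

\subsection{Applications}

\subsubsection{Stable models}
A \emph{good stable model} of $(X,\Delta_X)$ over $T$ is a birational map $X\dashrightarrow X^c$ to an slc pair that is defined in codimension one, is birational on the conductors, and induces the log canonical model of the normalization \cite[Definition 3.1, Lemma 3.2]{Landi}. The next statement contains both \cite[Theorem 1.1]{Landi} and its equivariant semi-klt version \cite[Theorem 1.2]{Landi}.

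\begin{corollary}\label{cor:stable}
In the setting of Theorem~\ref{thm:main}, suppose that $(X^0,\Delta_X|_{X^0})$ has a good stable model over $T^0$ and that the normalization of $(X,\Delta_X)$ has a log canonical model over $T$. Then $R_X$ is finitely generated and $\Proj R_X$ is a good stable model over $T$. Moreover, $R_{\Xbar}$ is finite over $R_X\cap R_{\Xbar}^G$ for every finite group $G$ of B-birational self-maps of the normalization over $T$.
\end{corollary}

\subsubsection{Base loci and families}
The following consequences need no positivity assumption.

\begin{corollary}\label{cor:others}
Let $(X,\Delta_X)$ be an slc pair, proper over $T$. Then $R_X$ is finitely generated in each of the following cases.
\begin{enumerate}
\item The relative stable base locus of $K_X+\Delta_X$ contains no log center lying on $D_X$.
\item $K_X+\Delta_X$ is Cartier, and $R_X$ is finitely generated over an open set meeting the image of every log canonical center lying on $D_X$.
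\item $T$ is a smooth variety, $(X,\Delta_X)\to T$ is a locally stable family, and the log canonical ring of the generic fiber is finitely generated.
\end{enumerate}
\end{corollary}

For normal crossing varieties of dimension at most four, compare (1) with \cite[Corollary 10]{AK}.

\subsection{Results and ideas taken from the literature}
We use the good minimal model theorem of OpenAI \cite{OpenAI}, in the relative form proved by Hu, Ji and Liu \cite[Theorem 1.1]{HJL}. Both are recent preprints, and the statement is recalled as Theorem~\ref{thm:gmm}. Some input of this kind is unavoidable. For $X$ normal and $T^0=\emptyset$, Theorem~\ref{thm:main} asserts the finite generation of log canonical rings, which implies the existence of good minimal models in lower dimensions \cite[Theorem 1.1]{FG17}. When the normalization has a log canonical model, our proofs of Theorems~\ref{thm:main}--\ref{thm:model} do not use Theorem~\ref{thm:gmm}. In particular, Corollary~\ref{cor:stable} is independent of it.

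Our induction adapts Fujino's method of admissible sections \cite{Fuj00,Gon13,FG14}, and relies on the finiteness of log pluricanonical representations \cite{FG14,HX16}. Proposition~\ref{prop:lift} and Theorem~\ref{thm:crepant} are versions of results in these papers, and we prove them in the form that we need. The difference is that we also run the induction for identifications that are not crepant. Lemma~\ref{lem:cut} is a variant, for finite coefficient sets, of a lemma of Hacon, McKernan and Xu on b-divisors \cite[Lemma 2.1.1]{HMX}. The idea that log centers detect a mismatch of differents is from \cite{AK}. As in \cite{Landi}, no quotient by a finite equivalence relation is taken.

\subsection{Strategy of the proof}
If $K_X+\Delta_X$ is not big, the conductor can dominate the base of the Iitaka fibration of a component. Sections on that component are then determined by their residues, so the gluing conditions propagate through $X$. One cannot expect to glue the minimal models of the components, even when $R_X$ is finitely generated.

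We therefore view $R_X$ as the limit of a finite diagram of log canonical algebras, whose arrows are residues and arbitrary birational maps. In top dimension, the birational arrows generate groups that may be infinite. We show that the intersection of all translates of a log canonical algebra is again a log canonical algebra, and on this intersection the group acts through a finite quotient. We then replace each top-dimensional variety by the reduced boundary of a good model. This lowers the dimension of the diagram, and induction gives the pair $(Y,\Theta)$ of Theorem~\ref{thm:model}.

It remains to compare the differents of $(Y,\Theta)$ on the two sides of the conductor. Where they agree, the same induction gives finite generation. Where they disagree, they do so at a divisor of negative discrepancy, and this produces an $E$ for which $\sigma_E$ is not attained.

\subsection{Structure of the paper}
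Section~\ref{sec:prelim} treats log canonical algebras as birational objects. Section~\ref{sec:diagrams} carries out the induction on diagrams. Theorems~\ref{thm:main}--\ref{thm:model} and the corollaries are proved in \S\ref{sec:proofs}. Section~\ref{sec:optimal} contains the proof of Theorem~\ref{thm:optimal} and two examples.

\subsection{Notation and conventions}
Schemes are reduced, separated and essentially of finite type over $\CC$. Varieties are integral and of finite type. Boundaries are effective $\QQ$-divisors. We follow \cite{KM,Kol13} for singularities of pairs.

A divisor over $X$ is a prime divisor over a component of $\Xbar$, identified with its valuation. We write $A_{X,\Delta_X}(E)=1+a(E,X,\Delta_X)$ for its log discrepancy, and call $E$ an \emph{lc place} if this is zero. A \emph{log center} is the center of a divisor of negative discrepancy.

Finite generation of $R_X$ can be checked on a Veronese subalgebra $R_X^{(d)}$. Indeed, over an affine base $R_X$ embeds in the product of its images on the components of $X$. These images are graded domains, so they are finite over $R_X^{(d)}$ when the latter is finitely generated.

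\section{Preliminaries}\label{sec:prelim}

In \S\ref{sec:prelim} and \S\ref{sec:diagrams}, the base $T=\Spec\Lambda$ is affine and of finite type. All varieties are proper over $T$, and all rational maps are over $T$.

\subsection{Algebras of pluricanonical forms}
For a variety $Y$, let $\Omega(Y)$ be the graded $\Lambda$-algebra of rational $m$-canonical forms on $Y$, with $m$ positive and even. We omit degree zero, which is taken to be $\Lambda$ in finiteness statements. Thus $0$ is a subalgebra. For $s\in\Omega(Y)_m$ and a divisor $E$ over $Y$, set
\[
\nu_E(s):=\ord_E(s)+m.
\]
For an lc pair $(Y,\Theta)$, its log canonical algebra $R(Y,\Theta)\subset\Omega(Y)$ is given by
\begin{equation}\label{eq:R}
R(Y,\Theta)_m=\{s:\ \nu_E(s)\geq mA_{Y,\Theta}(E)\text{ for all prime divisors }E\subset Y\}.
\end{equation}
Its elements satisfy the same inequality for all divisors over $Y$. If $m(K_Y+\Theta)$ is Cartier, then $\nu_E(s)-mA_{Y,\Theta}(E)$ is the order along $E$ of $s$ as a section of this line bundle. It is zero exactly when $s$ does not vanish identically on $c_Y(E)$.

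\begin{definition}
A subalgebra $R\subset\Omega(Y)$ is an \emph{lc algebra} if $R=0$, or if $R=R(Y',\Theta')$ for an lc pair projective over $T$ with a birational map $Y'\dashrightarrow Y$. If $K_{Y'}+\Theta'$ is semi-ample, we call the pair a \emph{good model} of $R$. We call $R$ \emph{good} if it is zero or has a good model.

For a nonzero graded subalgebra $M$ of an lc algebra, put
\[
\alpha_E(M):=\inf\{\nu_E(s)/m:\ 0\neq s\in M_m,\ m>0\}.
\]
The \emph{hull} $\widehat M\subset\Omega(Y)$ is defined by
\[
\widehat M_m:=\{s:\ \nu_E(s)\geq m\alpha_E(M)\text{ for all divisors $E$ over }Y\}.
\]
The hull of $0$ is $0$.
\end{definition}

The log canonical algebra of any lc pair proper over $T$ is an lc algebra. To see this, take a projective log resolution, with the strict transform of the boundary plus the reduced exceptional divisor.

The hull is monotone in $M$, depends only on the sufficiently divisible degrees of $M$, and satisfies $\alpha_E(\widehat M)=\alpha_E(M)$. By \eqref{eq:R}, every lc algebra is its own hull. If $M\subset R(Y,\Theta)$ generates a multiple of $K_Y+\Theta$, then
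\begin{equation}\label{eq:alpha}
\alpha_E(M)=A_{Y,\Theta}(E)\ \text{ for all }E,\qquad \widehat M=R(Y,\Theta).
\end{equation}
In particular, any two good models of an algebra are crepant birational. By taking a dlt modification \cite[\S1.4]{Kol13}, we can choose a good model that is $\QQ$-factorial and dlt, and on which finitely many given lc places are divisors. For a good model $(Y,\Theta)$ of $R$, we write $g\colon Y\to Z=\Proj R$ for the associated contraction.

\begin{theorem}[{\cite{OpenAI}, \cite[Theorem 1.1]{HJL}}]\label{thm:gmm}
An lc pair that is projective over a quasi-projective complex variety, and whose log canonical divisor is relatively pseudo-effective, has a relative good minimal model. In particular, every lc algebra is good.
\end{theorem}

The next lemma allows us to impose infinitely many vanishing conditions at once.

\begin{lemma}\label{lem:cut}
Let $R\subset\Omega(Y)$ be an lc algebra and $N$ a positive integer. For each divisor $E$ over $Y$, let $c_E\in\frac1N\ZZ\cap[0,1]$. Then
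\[
R':=\bigoplus_m\{s\in R_m:\ \nu_E(s)\geq mc_E\text{ for all }E\}
\]
is an lc algebra. In particular, the intersection of any nonempty family of lc algebras $R(Y_\lambda,\Theta_\lambda)\subset\Omega(Y)$ with all $N\Theta_\lambda$ integral is an lc algebra.
\end{lemma}

\begin{proof}
We may assume that $R=R(Y,\Theta)$ with $(Y,\Theta)$ log smooth and projective over $T$. After enlarging $N$, we may assume that $N\Theta$ is integral. The condition at $E$ is automatic unless $\delta_E:=c_E-A_{Y,\Theta}(E)>0$. In that case it reads
\[
\ord_E(\operatorname{div}(s)+m\Theta)\geq m\delta_E,
\]
where $\operatorname{div}(s)+m\Theta$ is an effective $\QQ$-divisor on $Y$. Moreover, $A_{Y,\Supp\Theta}(E)$ is then an integer in $[0,1)$. Hence $E$ is a monomial valuation at the generic point of a stratum of $\Supp\Theta$, with a vector $w_E$ of positive integer weights.

There are finitely many strata and finitely many possible values of $\delta_E$. Fix one of each. If $w_E\leq w_{E'}$ componentwise, the condition at $E$ implies the condition at $E'$. By Dickson's lemma, a subset of $\ZZ_{>0}^r$ has finitely many minimal elements. So $R'$ is cut out in $R$ by the conditions at finitely many divisors $E_j$ with $\delta_{E_j}>0$.

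Take a log resolution $Y'\to Y$ on which all $E_j$ appear. Give $E_j$ the coefficient $1-c_{E_j}$, and every other prime divisor $E\subset Y'$ the coefficient $\max\{0,1-A_{Y,\Theta}(E)\}$. The resulting boundary $\Theta'$ satisfies $R'=R(Y',\Theta')$ by \eqref{eq:R}.

For the last assertion, let $R$ be one member of the family. Let $c_E$ be the maximum of $A_{Y_\lambda,\Theta_\lambda}(E)$ over those $\lambda$ for which $E$ is a divisor on $Y_\lambda$, or $0$ if there is no such $\lambda$.
\end{proof}

\subsection{Adjunction}
If $\nu_E(s)\geq0$, then $s$ has a Poincar\'e residue $\res_Es\in\Omega(E)$. The residue is multiplicative and $\Lambda$-linear, and it vanishes exactly when $\nu_E(s)>0$. No signs occur, because degrees are even.

Let $(Y,\Theta)$ be dlt and $D$ a component of $\lfloor\Theta\rfloor$. Then $D$ is normal, the pair $(D,\Theta_D)$ with $\Theta_D=\Diff_D(\Theta-D)$ is dlt, and $\res_D$ is the restriction map given by adjunction \cite[Chapter 4]{Kol13}. For a good algebra $R$ and a divisor $D$ over $Y$, define
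\[
R|_D:=\widehat{\res_DR}.
\]
This algebra is again good. Indeed, if $\res_DR\neq0$, then $D$ is an lc place, so it is a divisor on some dlt good model $(Y,\Theta)$. Then $R|_D=R(D,\Theta_D)$ by \eqref{eq:alpha}.

\begin{lemma}\label{lem:val}
Let $(Y,\Theta)$ be a dlt good model of $R$, and $D$ a component of $\lfloor\Theta\rfloor$.
\begin{enumerate}
\item Let $F$ be a divisor over $D$, and $Y_1$ a birational model of $Y$. There is a divisor $E$ over $Y$ with $A_{Y,\Theta}(E)=A_{D,\Theta_D}(F)$ whose centers on $Y$ and on $Y_1$ are the images of $F$.
\item If $g(D)=Z$, one can choose $E$ in \textup{(1)} so that $\nu_E(s)=\nu_F(\res_Ds)$ for all homogeneous $s\in R$.
\item If $g(D)=Z$ and $E$ is a divisor over $Y$ that does not dominate $Z$, there are a divisor $F$ over $D$ and a number $\lambda>0$ such that, for all $m$ and all $s\in R_m$,
\[
\nu_E(s)-mA_{Y,\Theta}(E)=\lambda\bigl(\nu_F(\res_Ds)-mA_{D,\Theta_D}(F)\bigr).
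\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a log resolution $W\to Y$ that maps to $Y_1$, such that $F$ is a divisor on the strict transform $D_W$ of $D$. Let $K_W+\Theta_W$ be the pullback of $K_Y+\Theta$. At the generic point of $F$ there are regular parameters $x,y$ of $W$ with $D_W=(x=0)$ and $\Theta_W=(x=0)+b(y=0)$. Adjunction gives $A_{D,\Theta_D}(F)=1-b$. The monomial valuation $E_k$ with weights $(k,1)$ has center $F$ on $W$ and log discrepancy $(k+1)-(k+b)=1-b$. This proves (1).

For (2) and (3) we may replace $s$ by a power, so that it comes from a section $\bar s$ of a line bundle on $Z$. The two differences displayed in (3) are the orders of $\bar s$ with respect to the restrictions of $\ord_E$ and $\ord_F$ to $\CC(Z)$. By Abhyankar's inequality and \cite[Lemma 2.45]{KM}, such a restriction is either trivial or equal to $e\ord_P$, where $e>0$ and $P$ is a prime divisor on a normal birational model $Z'\to Z$.

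If $\ord_F$ restricts trivially, then $F$ and all $E_k$ dominate $Z$, and (2) holds. If it restricts to $e\ord_P$, choose $W$ so that it also maps to $Z'$. Then $\cO_{Z',P}\subset\cO_{W,F}$, and a uniformizer at $P$ has the form $uy^e+xh$ with $u$ a unit. Thus $\ord_{E_k}$ restricts to $e\ord_P$ for $k>e$, which proves (2).

For (3), let $P\subset Z'$ be the divisor determined by $E$, and take $W$ mapping to $Z'$. As $D_W\to Z'$ is surjective, some prime divisor $F\subset D_W$ maps onto $P$. The restrictions of $\ord_E$ and $\ord_F$ are then proportional.
\end{proof}

We also recall how sections descend from the normalization.

\begin{lemma}[{\cite[Proposition 5.8]{Kol13}}]\label{lem:descent}
Let $(X,\Delta_X)$ be an slc pair proper over $T$. In even degrees, $R_X$ consists of the elements of $R_{\Xbar}:=R(\Xbar/T,K_{\Xbar}+D_{\Xbar}+\Delta_{\Xbar})$ whose residue on $D^n_{\Xbar}$ is $\mu$-invariant.
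\end{lemma}

\subsection{B-birational maps}
A birational self-map of a pair is \emph{B-birational} if it preserves all discrepancies. Let $(V,\Theta_V)$ be a projective lc pair with $K_V+\Theta_V$ semi-ample and $m(K_V+\Theta_V)$ Cartier. By \cite[Theorem 1.1]{FG14}, its B-birational self-maps act on $H^0(V,m(K_V+\Theta_V))$ through a finite group.

\begin{lemma}\label{lem:finite}
Let $R\subset\Omega(Y)$ be good, and let $G$ be a group of birational self-maps of $Y$ that preserves $R$. Then $G$ acts on some Veronese subalgebra of $R$ through a finite quotient $\overline G$.
\end{lemma}

\begin{proof}
We may assume that $R\neq0$ and that $(Y,\Theta)$ is a good model. By \eqref{eq:alpha}, the elements of $G$ are B-birational. Choose $m$ so that $m(K_Y+\Theta)$ is Cartier and $R_m$ generates $R^{(m)}$. Let $(V,\Theta_V)$ be the geometric generic fiber of $Y$ over its image in $T$. It is a possibly disconnected projective lc pair over a field isomorphic to $\CC$. Dividing by a rational $m$-canonical form on the image of $Y$ embeds $R_m$ equivariantly in $H^0(V,m(K_V+\Theta_V))$. A subgroup of finite index in $G$ preserves each component of $V$, and the theorem just recalled applies to it.
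\end{proof}

\section{Residue diagrams}\label{sec:diagrams}

\subsection{Lifting from the reduced boundary}
We first describe the image of the restriction to the reduced boundary. The argument follows \cite{Fuj00,Gon13}; see also the $\PP^1$-links of \cite[Chapter 4]{Kol13}.

\begin{proposition}\label{prop:lift}
Let $(Y,\Theta)$ be a $\QQ$-factorial dlt good model of $R$, and $S=\lfloor\Theta\rfloor$. There is a finite set $\Pi$ of birational maps $\iota\colon D\dashrightarrow D'$ between components of $S$ with the following properties.
\begin{enumerate}
\item $\iota^*\res_{D'}s=\res_Ds$ for all $s\in R$ and $\iota\in\Pi$.
\item Let $m$ be sufficiently divisible, and let $t_D\in(R|_D)_m$ be given for each component $D$ of $S$. Suppose that $t_D$ and $t_{D'}$ have equal residues along each component of $D\cap D'$ for $D\neq D'$, and that $\iota^*t_{D'}=t_D$ for all $\iota\in\Pi$. Then there is $s\in R_m$ with $\res_Ds=t_D$ for all $D$.
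\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to a general fiber of $g$.}
The scheme $S$ is Cohen--Macaulay \cite[Corollary 5.25]{KM}. Its components are normal, and $(Y,S)$ has simple normal crossings at the generic points of their pairwise intersections. Hence forms $t_D$ with matching residues glue to a section $t$ of $\cO_Y(m(K_Y+\Theta))|_S$.

We claim that the cokernel of $\cO_Z\to g_*\cO_S$ is torsion-free. It embeds in $R^1g_*\cO_Y(-S)$. Let $p\colon W\to Y$ be a log resolution and $K_W+\Theta_W=p^*(K_Y+\Theta)$. Then $p_*\cO_W(-\lfloor\Theta_W\rfloor)=\cO_Y(-S)$, so the Leray spectral sequence embeds $R^1g_*\cO_Y(-S)$ in $R^1(gp)_*\cO_W(-\lfloor\Theta_W\rfloor)$. The last sheaf is torsion-free by Koll\'ar's theorem \cite[Theorem 6.3(i)]{Fuj11}, because
\[
-\lfloor\Theta_W\rfloor\sim_{\QQ,Z}K_W+\{\Theta_W\}
\]
and $(W,\{\Theta_W\})$ is log smooth and klt. This proves the claim.

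Write $\cO_Y(m(K_Y+\Theta))=g^*\cO_Z(m)$. By the claim, if $t$ comes from $\cO_Z(m)$ at the generic point of $Z$, then it comes from $H^0(g(S),\cO_Z(m)|_{g(S)})$. By Serre vanishing it then lifts to $R_m$ once $m$ is large. The condition at the generic point is automatic if the general fiber $S_z$ is empty or connected, and in that case we take $\Pi=\emptyset$. From now on $S_z$ is disconnected. Fix $0\neq s_0\in R_m$. The function $t/s_0$ is locally constant on a general $S_z$, and the condition is that it be constant.

\emph{Step 2: construction of $\Pi$.}
The pair $(Y,\Theta-S)$ is klt, and $K_Y+\Theta-S\sim_{\QQ,Z}-S$ is not pseudo-effective over $Z$. By \cite[Corollary 1.3.3]{BCHM}, a minimal model program for this pair over $Z$ ends with a Mori fiber space $h\colon Y'\to V$. Let $\Theta'$ and $S'$ be the transforms of $\Theta$ and $S$. The pair $(Y',\Theta')$ is crepant birational to $(Y,\Theta)$. Its non-klt locus is $S'$, since $(Y',\Theta'-S')$ is klt.

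Take $W$ to be a common log resolution, and let $S_W$ be the part of $\Theta_W$ with coefficient one. By the connectedness theorem \cite[Theorem 5.48]{KM}, the surjections $S_W\to S$ and $S_W\to S'$ have connected fibers. They identify the connected components of $S_z$ with those of $S'_z$.

The divisor $S'$ is $h$-ample. Let $S''\neq0$ be the sum of its components that dominate $V$. Since $\rho(Y'/V)=1$, every other component is numerically trivial over $V$, hence is a union of fibers of $h$. Suppose that the general fiber of $S''\to V$ is connected. Then all its fibers are connected, because $V$ is normal. The fibers of $S'\to V$, and thus those of $S'\to Z$, are then connected, which is a contradiction.

So $S''$ cuts a disconnected ample divisor on a general fiber of $h$. This fiber must be a curve, hence $\PP^1$, and $\Theta'$ cuts on it two reduced points, both on $S''$. Exchanging them defines a birational involution of $S''$. Let $\Pi$ be the set of induced maps between components of $S$. On the geometric generic fiber of $h$, a form of degree $m$ in $R$ is a multiple of $(dx/x)^{\otimes m}$, where the two points are $x=0,\infty$. Its two residues agree because $m$ is even. This proves (1).

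\emph{Step 3: conclusion.}
Let $v\in V$ be general, with image $z\in Z$. View $t/s_0$ as a locally constant function on $S'_z$. By (1) and the hypothesis of (2), it takes the same value at the two points of $S''$ over $v$. Each connected component of $S'_z$ meets $S''$. Since $S''\to V$ is generically finite, each irreducible component of $S''_z$ maps onto the irreducible variety $V_z$. Hence each connected component of $S'_z$ contains one of the two points, and $t/s_0$ is constant.
\end{proof}

\subsection{Diagrams and their reduction}

\begin{definition}
A \emph{residue diagram} $\cD$ is a finite directed graph, with loops and multiple arrows allowed, carrying the following data.
\begin{itemize}
\item Each vertex $i$ has a variety $Y_i$ and an lc algebra $R_i\subset\Omega(Y_i)$.
\item Each arrow $e\colon i\to j$ has a birational map from $Y_j$ either to $Y_i$ (a \emph{birational arrow}) or to a divisor over $Y_i$ (a \emph{residue arrow}).
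\end{itemize}
Pullback or residue gives a homomorphism $e^*\colon R_i\to\Omega(Y_j)$, which need not take values in $R_j$. The \emph{limit} of $\cD$ is the graded algebra
\[
L:=\Bigl\{(s_i)\in\prod_iR_i:\ e^*s_i=s_j\text{ for every arrow }e\colon i\to j\Bigr\}.
\]
We write $L_i$ for its image in $R_i$. The \emph{dimension} of $\cD$ is $\max_i\dim Y_i$, and the vertices of this dimension are the \emph{top vertices}.

We call $\cD$ \emph{crepant} if every $R_i$ is good and $R_j=\widehat{e^*R_i}$ for every arrow $e\colon i\to j$. We call it \emph{prepared} if all arrows between top vertices are loops and, at each top vertex $i$, the algebra $R_i$ is good and invariant under the group $G_i$ generated by the loops.
\end{definition}

\begin{lemma}\label{lem:prepare}
Every residue diagram can be replaced by a prepared one of the same dimension, without changing $L$ or, up to birational identifications, the algebras $L_i$. A crepant diagram stays crepant, and in this case Theorem~\ref{thm:gmm} is not used.
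\end{lemma}

\begin{proof}
If an arrow joins two distinct top vertices, use it to identify their function fields. Merge the two vertices and intersect their algebras. After finitely many steps only loops remain between top vertices. Now replace each top algebra $R_i$ by $\bigcap_{\gamma\in G_i}\gamma^*R_i$. These operations do not change the limit. The new algebras are lc algebras by Lemma~\ref{lem:cut}, and they are good by Theorem~\ref{thm:gmm}. In a crepant diagram, birational arrows identify the algebras, so no algebra changes.
\end{proof}

\begin{proposition}\label{prop:reduce}
Let $\cD$ be a prepared diagram of dimension $n$. There is a possibly empty diagram $\cD'$ of dimension less than $n$, with limit $L'$, and a homomorphism $r\colon L\to L'$ with the following properties.
\begin{enumerate}
\item $r$ is surjective in all sufficiently divisible degrees.
\item Each vertex $j$ of $\cD$ of dimension less than $n$ is a vertex of $\cD'$, and $r(s)_j=s_j$.
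\item Each top vertex $i$ with $R_i\neq0$ has a dlt good model $(Y,\Theta)$ such that every component $D$ of $\lfloor\Theta\rfloor$ is a vertex of $\cD'$, with $r(s)_D=\res_Ds_i$. The ideal $I_i\subset R_i$ of forms with zero residue along all these components is $G_i$-invariant, and $I_i^{G_i}\subset L_i$.
\item If $\cD$ is crepant, so is $\cD'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Start with the vertices of dimension less than $n$ and the arrows between them. If a residue arrow $e\colon i\to j$ from a top vertex has $e^*R_i=0$, replace $R_j$ by $0$.

Now fix a top vertex with nonzero algebra $R$ and group $G$. Choose a dlt good model $(Y_0,\Theta_0)$, and a set $G_0\subset G$ of representatives of the finite quotient $\overline G$ of Lemma~\ref{lem:finite}. Let $I\subset R$ be the ideal of forms with zero residue along all lc places. It is $G$-invariant, since $G$ permutes the lc places. On any dlt good model, every lc place has its center in the reduced boundary. So membership in $I$ can be tested on the components of that reduced boundary.

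Choose a $\QQ$-factorial dlt modification $(Y,\Theta)\to(Y_0,\Theta_0)$ on which the following lc places are divisors:
\begin{itemize}
\item the divisors of the residue arrows $e$ leaving our vertex with $e^*R\neq0$;
\item the divisors $\gamma(D)$, for $\gamma\in G_0$ and $D$ a component of $\lfloor\Theta_0\rfloor$.
\end{itemize}
Add a vertex with algebra $R|_D$ for each component $D$ of $\lfloor\Theta\rfloor$. For each component $V$ of the intersection of two distinct such divisors $D,D'$, add a vertex with algebra $(R|_D)|_V=(R|_{D'})|_V$. The equality holds because both sides are the hull of the iterated residues of $R$. Add the following arrows:
\begin{enumerate}
\item[(a)] the residue arrows from $D$ and $D'$ to each such $V$;
\item[(b)] the birational maps in the set $\Pi$ of Proposition~\ref{prop:lift};
\item[(c)] the birational maps $D\dashrightarrow\gamma(D)$ induced by $\gamma\in G_0$, for $D$ a component of $\lfloor\Theta_0\rfloor$;
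\item[(d)] the birational map $Y_j\dashrightarrow D$ of each residue arrow $e$ leaving our vertex with $e^*R\neq0$.
\end{enumerate}
Doing this at all such top vertices defines $\cD'$. Taking residues defines $r$, and (2) holds. An element of $I^G$, extended by zero at all other vertices, lies in $L$. This gives (3).

To prove (1), take $t\in L'_m$ with $m$ sufficiently divisible. By the arrows (a) and (b) and Proposition~\ref{prop:lift}, there is $s\in R_m$ with $\res_Ds=t_D$ for all components $D$ of $\lfloor\Theta\rfloor$. Let $\gamma\in G_0$. For each component $D$ of $\lfloor\Theta_0\rfloor$, the arrows (c) give
\[
\res_D(\gamma^*s)=(\gamma|_D)^*t_{\gamma(D)}=t_D=\res_Ds.
\]
Hence $\gamma^*s-s\in I$. The average of $s$ over $\overline G$ is therefore $G$-invariant and has the same residues as $s$ along all lc places. By the arrows (d), it is compatible with the residue arrows of $\cD$. These averages, the zero form at the top vertices with zero algebra, and the $t_j$ define an element of $L_m$ mapping to $t$.

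Finally, let $\cD$ be crepant. The algebras that we replaced by $0$ were already $0$. The arrows (a) satisfy the crepancy condition by construction, and the arrows (d) by hypothesis. The arrows (b) and (c) identify the algebras of residues of $R$, and thus their hulls. This proves (4).
\end{proof}

\subsection{The structure of the limit}

\begin{theorem}\label{thm:crepant}
Let $\cD$ be a crepant residue diagram. For $m$ sufficiently divisible, $(L_i)_m$ generates $m(K_Y+\Theta)$ on a good model $(Y,\Theta)$ of each nonzero $R_i$. Moreover, $L^{(m)}$ is finitely generated and every $R_i^{(m)}$ is finite over it.
\end{theorem}

\begin{proof}
The first assertion does not depend on the choice of good models. We prove it by induction on the dimension, starting from the empty diagram. By Lemma~\ref{lem:prepare} we may assume that $\cD$ is prepared. Proposition~\ref{prop:reduce} and induction settle the vertices of lower dimension.

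Let $i$ be a top vertex with $R_i\neq0$, let $(Y,\Theta)$ be as in Proposition~\ref{prop:reduce}(3), and put $S=\lfloor\Theta\rfloor$. By Noetherianity, it suffices to find for each $z\in Z$ a homogeneous element of $L_i$ that does not vanish at $z$. If $z\in g(S)$, it exists by induction and the surjectivity of $r$. The zero locus of the invariant ideal $I_i$ is $g(S)$. So if $z\notin g(S)$, some $s\in I_i$ of sufficiently divisible degree vanishes at no point of the finite orbit $\overline G_iz$. Then $\prod_{\gamma\in\overline G_i}\gamma^*s$ lies in $I_i^{G_i}\subset L_i$ and does not vanish at $z$.

It follows that each $R_i^{(m)}$ is a finite module over the Noetherian ring $\Lambda[L_m]$. The same then holds for $L^{(m)}\subset\prod_iR_i^{(m)}$.
\end{proof}

The limit of a general diagram is not finitely generated, but its hulls are.

\begin{theorem}\label{thm:hull}
For every residue diagram and every vertex $i$, the hull $\widehat{L_i}$ is a good lc algebra.
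\end{theorem}

\begin{proof}
By Theorem~\ref{thm:gmm}, it is enough to show that $\widehat{L_i}$ is an lc algebra. We again use induction on the dimension and assume that $\cD$ is prepared. Proposition~\ref{prop:reduce} settles the vertices of lower dimension. Let $i$ be a top vertex with $L_i\neq0$, and let $(Y,\Theta)$ be as in Proposition~\ref{prop:reduce}(3). Write $R=R_i$ and $G=G_i$.

\emph{Case 1: no component of $\lfloor\Theta\rfloor$ dominates $Z$.}
Then $I_i\neq0$, and a product over $\overline G$ gives a homogeneous element $0\neq c\in I_i^G$. Let $E$ be a divisor over $Y$. Choose a section that vanishes at no point of the orbit of the generic point of $g(c_Y(E))$, and let $u\in R^G$ be the product of its translates. Then $cu^k\in I_i^G\subset L_i$ for all $k$, and
\[
\lim_{k\to\infty}\frac{\nu_E(cu^k)}{\deg(cu^k)}=\frac{\nu_E(u)}{\deg u}=A_{Y,\Theta}(E).
\]
Thus $\alpha_E(L_i)=\alpha_E(R)$ for all $E$, and $\widehat{L_i}=R$.

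\emph{Case 2: a component $D$ of $\lfloor\Theta\rfloor$ dominates $Z$.}
Then $\res_D$ is injective on $R$. The algebra $\res_DL_i$ agrees with $L'_D$ in sufficiently divisible degrees. By induction, its hull is an lc algebra $Q=R(D_1,\Theta_1)$. Put
\[
R':=\{s\in R:\ \res_Ds\in Q\}.
\]
For each prime divisor $F\subset D_1$, choose $E_F$ as in Lemma~\ref{lem:val}(2). Then $R'_m$ is cut out in $R_m$ by the conditions $\nu_{E_F}(s)\geq mA_{D_1,\Theta_1}(F)$. The numbers $A_{D_1,\Theta_1}(F)$ form a finite subset of $\QQ\cap[0,1]$. So $R'$ is an lc algebra by Lemma~\ref{lem:cut}.

The inclusions $\res_DL_i\subset\res_DR'\subset Q$ give $\alpha_F(\res_DL_i)=\alpha_F(\res_DR')$ for every divisor $F$ over $D$. By Lemma~\ref{lem:val}(3), we get $\alpha_E(L_i)=\alpha_E(R')$ for every $E$ that does not dominate $Z$. If $E$ dominates $Z$, both numbers equal $A_{Y,\Theta}(E)$. Hence $\widehat{L_i}=\widehat{R'}=R'$.
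\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Let $f\colon(X,\Delta_X)\to T$ be as in Theorem~\ref{thm:main}. One direction of the criterion is elementary.

\begin{lemma}\label{lem:easy}
If $\sigma_E$ is not attained, then $f(c_X(E))\subset N_X$.
\end{lemma}

\begin{proof}
Suppose that $R_X\otimes\cO_{T,t}$ is finitely generated for some $t\in f(c_X(E))$. For a suitable $m$, we have $\fb_{km}=\fb_m^k$ over $\Spec\cO_{T,t}$ for all $k\geq1$. The generic point of $c_X(E)$ lies over $\Spec\cO_{T,t}$. Hence $\sigma_E=\frac1m\ord_E(\fb_m)$.
\end{proof}

\subsection{The obstructions to finite generation}\label{subsec:obstructions}
In this subsection $T$ is affine and of finite type. Let $X_i$ be the components of $\Xbar$, with log canonical algebras $R_i$. For a component $D$ of $D^n_{\Xbar}$, let $R_D$ be the log canonical algebra of the conductor pair on $D$. Form the residue diagram with vertices $(X_i,R_i)$ and $(D,R_D)$, whose arrows are the residues along the conductor and the restrictions of $\mu$. By Lemma~\ref{lem:descent}, its limit $L$ is the part of $R_X$ of positive even degree. If $L_i\neq0$, then for each divisor $E$ over $X_i$,
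\begin{equation}\label{eq:sigma}
\alpha_E(L_i)=A_{X,\Delta_X}(E)+\sigma_E.
\end{equation}
The infimum defining $\alpha_E(L_i)$ is attained exactly when $\sigma_E$ is.

\begin{lemma}\label{lem:hullX}
The algebras $\widehat{L_i}$ are good. If the normalization has a log canonical model over $T$, then $\widehat{L_i}=R_i$, and Theorem~\ref{thm:gmm} is not needed.
\end{lemma}

\begin{proof}
The first assertion is Theorem~\ref{thm:hull}. In the second case, the log canonical model is a good model of $R_i$. By ampleness, there is a homogeneous $0\neq c\in R_i$ vanishing on the centers, on this model, of all components of the conductor. Then $cR_i\subset L_i$ by Lemma~\ref{lem:descent}. Considering $cs^k$ for $s\in R_i$ and $k\to\infty$ gives $\alpha_E(L_i)=\alpha_E(R_i)$ for all $E$.
\end{proof}

The rest of this section depends on Theorem~\ref{thm:gmm} only through Lemma~\ref{lem:hullX}. For $D$ lying over $X_i$, set
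\[
P_D:=\widehat{L_i}|_D.
\]
We have $L_i\subset\widehat{L_i}\subset R_i$ and $\res_DL_i\subset P_D\subset R_D$. So the diagram $\widehat\cD$ obtained by replacing $R_i$ with $\widehat{L_i}$ and $R_D$ with $P_D$ still has limit $L$. It is crepant if and only if $P_D=\mu^*P_{\mu(D)}$ for all $D$.

For each $i$ with $L_i\neq0$, fix a dlt good model $(Y_i,\Theta_i)$ of $\widehat{L_i}$ on which every $D$ over $X_i$ with $P_D\neq0$ is a divisor. Adjunction then gives a good model $(D',\Theta_{D'})$ of $P_D$. If also $P_{\mu(D)}\neq0$, write $(D'',\Theta_{D''})$ for the model attached in this way to $\mu(D)$. We regard it, through $\mu$, as a birational model of $D$.

\begin{definition}\label{def:obstruction}
The \emph{obstructions} are the following divisors over $X$, where $D$ runs over the components of $D^n_{\Xbar}$ and lies over $X_i$.
\begin{enumerate}
\item If $P_D\neq0$ and $P_{\mu(D)}=0$, then $D$ is an obstruction.
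\item Suppose that $P_D$ and $P_{\mu(D)}$ are nonzero. For each prime divisor $F\subset D''$ with
\begin{equation}\label{eq:mismatch}
A_{D',\Theta_{D'}}(F)<A_{D'',\Theta_{D''}}(F),
\end{equation}
choose one divisor $E_F$ as in Lemma~\ref{lem:val}(1), applied to $D'\subset Y_i$ and the model $X_i$. Each $E_F$ is an obstruction.
\end{enumerate}
\end{definition}

The right-hand side of \eqref{eq:mismatch} is at most $1$. So $F$ is either a component of $\Theta_{D'}$ or contracted by $D''\dashrightarrow D'$. Hence there are finitely many obstructions.

\begin{proposition}\label{prop:obstruction}
With this notation, the following hold.
\begin{enumerate}
\item If $E$ is an obstruction, then $a(E,X,\Delta_X)<0$, $c_X(E)\subset D_X$, and $\sigma_E$ is not attained.
\item Let $U\subset T$ be an affine open subset disjoint from $f(c_X(E))$ for every obstruction $E$. Then the restriction of $\widehat\cD$ over $U$ is crepant, and $R_X|_U$ is finitely generated.
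\end{enumerate}
\end{proposition}

\begin{proof}
Let $E=D$ be an obstruction of the first kind. It is a component of the conductor and has discrepancy $-1$. Since $P_D\neq0$, we have $\alpha_D(L_i)=\alpha_D(\widehat{L_i})=0$. Every element of $L$ has zero residue along $\mu(D)$, hence along $D$. So the infimum is not attained.

Let $E=E_F$ be of the second kind. Its center on $X$ is the image of $F$, which lies on $D_X$. By \eqref{eq:alpha} and \eqref{eq:sigma},
\begin{equation}\label{eq:chain}
A_{X,\Delta_X}(E)\leq\alpha_E(L_i)=A_{Y_i,\Theta_i}(E)=A_{D',\Theta_{D'}}(F)<1.
\end{equation}
Suppose that $s\in(L_i)_m$ attains $\alpha_E(L_i)$. After taking a power, $s$ is a section of the line bundle $\cO_{Y_i}(m(K_{Y_i}+\Theta_i))$ that does not vanish identically on the center of $E$. This center is also the center of $F$ on $D'$. Therefore
\[
\nu_F(\res_Ds)=mA_{D',\Theta_{D'}}(F)<mA_{D'',\Theta_{D''}}(F).
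\]
But the gluing condition gives $\res_Ds\in\mu^*P_{\mu(D)}=R(D'',\Theta_{D''})$. This contradicts \eqref{eq:R} and proves (1).

For (2), restrict all the chosen models over $U$ and discard the vertices that become empty. By flat base change, the limit of the resulting diagram is $L\otimes_\Lambda\cO_T(U)$. Its algebras are good, and its residue arrows satisfy the crepancy condition.

Let $D$ be a remaining conductor vertex. There is no obstruction of the first kind over $U$, so $P_D$ and $P_{\mu(D)}$ are both zero or both nonzero. In the latter case, note that $E_F$ and $F$ have the same image in $T$. Hence $A_{D',\Theta_{D'}}(F)\geq A_{D'',\Theta_{D''}}(F)$ for every prime divisor $F$ of $D''$ over $U$. By \eqref{eq:R}, this gives $P_D\subset\mu^*P_{\mu(D)}$ over $U$. The same argument for $\mu(D)$ gives the opposite inclusion. So the diagram is crepant over $U$, and Theorem~\ref{thm:crepant} applies.
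\end{proof}

\subsection{Proof of Theorems~\ref{thm:main}, \ref{thm:criterion} and~\ref{thm:model}}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Lemma~\ref{lem:easy}, it suffices to find finitely many divisors $E_j$ as in the statement such that $R_X$ is finitely generated outside $\bigcup_jf(c_X(E_j))$. We may do this on each member of a finite affine cover of $T$. If $T$ is affine and of finite type, take the obstructions and apply Proposition~\ref{prop:obstruction}.

Otherwise we may assume that $T$ is a localization of an affine scheme $T^*$ of finite type. After shrinking $T^*$, the pair is the base change of an slc pair $(X^*,\Delta^*)$ proper over $T^*$. If the normalization has a log canonical model, we spread this out as well. Log canonical algebras and base ideals commute with localization. A divisor over $X^*$ whose center has image meeting $T$ is a divisor over $X$. So we can take the obstructions of $X^*$ with this property.
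\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $R_X|_{T^0}$ is finitely generated, so that $N_X\cap T^0=\emptyset$. Each $c_X(E_j)$ in Theorem~\ref{thm:criterion} is then a log center on $D_X$ that misses $X^0$. By hypothesis there is no such center, so $k=0$ and $R_X$ is finitely generated. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
The components of $X'$ are the $X_i$ with $L_i\neq0$. Let $(Y,\Theta)$ be the disjoint union of the pairs $(Y_i,\Theta_i)$. The formula for the discrepancies follows from \eqref{eq:alpha} and \eqref{eq:sigma}.

If $R_X$ is finitely generated, there are no obstructions, by Lemma~\ref{lem:easy} and Proposition~\ref{prop:obstruction}(1). Then $\widehat\cD$ is crepant, and $R_X$ generates a multiple of $K_Y+\Theta$ by Theorem~\ref{thm:crepant}. Conversely, if $R_X$ generates such a multiple, every $\sigma_E$ is attained and Theorem~\ref{thm:criterion} applies.
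\end{proof}

\subsection{Proof of Corollaries~\ref{cor:stable} and~\ref{cor:others}}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
We may assume that $T$ is affine. Let $X^{0,c}$ be the good stable model over $T^0$. By Lemma~\ref{lem:descent}, it has the same log canonical algebra as $X^0$ in even degrees. So $R_X|_{T^0}$ is finitely generated, and hence so is $R_X$ by Theorem~\ref{thm:main}.

To prove the assertion about $G$, we may spread out and shrink the base, so that $T$ is of finite type and $N_X=\emptyset$. Then $\widehat\cD$ is crepant, and $\widehat{L_i}=R_i$ by Lemma~\ref{lem:hullX}. Add the birational arrows between the $X_i$ given by the elements of $G$. The diagram stays crepant, and its limit becomes the part of $R_X\cap R_{\Xbar}^G$ of positive even degree. Now apply Theorem~\ref{thm:crepant}.

In particular, we have a finite surjection
\[
\pi\colon\Xbar^c=\Proj R_{\Xbar}\longrightarrow X^c:=\Proj R_X.
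\]
Every component of $D_X$ meets $X^0$. So $D_{\Xbar}$ maps birationally onto a divisor $D^c\subset\Xbar^c$ whose generic points lie over $T^0$. In sufficiently divisible degrees, the homogeneous ideal of $D^c$ is contained in $R_X$. Hence $\pi$ restricts to an isomorphism $\Xbar^c\smallsetminus D^c\to X^c\smallsetminus\pi(D^c)$.

Let $\Delta_{X^c}$ be the transform of $\Delta_X$, and let $j\colon U\hookrightarrow X^c$ be the union of $X^c\smallsetminus\pi(D^c)$ and $X^{0,c}$. The scheme $U$ is demi-normal, and the complements of $U$ and $\pi^{-1}(U)$ have codimension at least two. On $U$ we have $\cO_{X^c}(m)=\cO_{X^c}(m(K_{X^c}+\Delta_{X^c}))$ for $m$ sufficiently divisible. A section of this sheaf on $U$ extends to $\Xbar^c$. It satisfies the gluing condition, which can be checked over $T^0$, and so it lies in $R_X$.

By ampleness, the inclusion of coherent sheaves $\cO_{X^c}\subset j_*\cO_U$ is therefore an equality. Thus $X^c$ is demi-normal, with conductor $\pi(D^c)$. The identification of sheaves on $U$ extends to $X^c$, so $K_{X^c}+\Delta_{X^c}$ is $\QQ$-Cartier and the pair is slc. Finally, $X\dashrightarrow X^c$ is defined at the normal points of codimension one by properness, and at the generic points of $D_X$ because they lie in $X^0$.
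\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:others}]
In case (1), every divisor $E$ considered in Theorem~\ref{thm:criterion} has $\ord_E(\fb_m)=0$ for some $m$. In case (2), discrepancies are integers, so every log center is a log canonical center and Theorem~\ref{thm:main} applies.

In case (3), the pair $(X,\Delta_X+f^*H)$ is slc for every locally defined smooth divisor $H$ on $T$; see \cite[Chapter 4]{Kol23}. Suppose that a divisor $E$ of negative discrepancy does not dominate $T$. Taking $H$ through the generic point of its image gives $a(E,X,\Delta_X+f^*H)<-1$, which is absurd. So all log centers dominate $T$. By Theorem~\ref{thm:criterion}, $N_X$ is empty or equal to $T$, and it does not contain the generic point.
\end{proof}

\section{Optimality of the hypothesis}\label{sec:optimal}

The construction below is a variant of \cite[Examples 4 and 5]{AK}.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
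For (1), recall that $N_X$ is the union of the images of the obstructions, and that $P_D\subset R_D$. For an obstruction of the first kind we have $R_D\neq0$, so $D$ is a polar center. For one of the second kind, \eqref{eq:chain} gives $\alpha_F(R_D)\leq\alpha_F(P_D)<1$, so the center of $F$ on $D$ is a polar center.

For (2), let $P=R(B,\Gamma)\neq0$. Let $C=C_1\cup C_2$ be a union of two smooth projective curves meeting in one node $c$, with $C_1$ of genus one. Put $X_1=B\times C_1$, with boundary $B\times c+\Gamma\times C_1$. Choose a basis $\{v_k\}$ of $H^0(C_1,m(K_{C_1}+c))$ indexed by the order $k$ of vanishing at $c$, with $v_0$ of residue one. The index $k=1$ occurs for $m\geq4$. The log canonical forms of degree $m$ on $X_1$ are the sums
\[
s=\sum_kp_k\otimes v_k,\qquad p_k\in P_m,
\]
and the residue of $s$ along $B\times c$ is $p_0$.

Suppose first that $W=B$. Take $C_2=\PP^1$ and $(X,\Delta_X)=(B\times C,\Gamma\times C)$. The second component carries no nonzero forms, so the gluing condition is $p_0=0$. For $E=B\times c\subset X_1$, the value $\sigma_E=0$ is not attained. By Lemma~\ref{lem:easy}, $N_X$ is the image of $B$.

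Now let $W$ be the center of a divisor $F$ with $\alpha:=\alpha_F(P)<1$. By \cite[\S1.4]{Kol13}, we may replace $(B,\Gamma)$ by a crepant $\QQ$-factorial model on which $F$ is a divisor. Its coefficient $b$ in $\Gamma$ is positive. Take $C_2$ of genus one, and choose $r$ with $rF$ Cartier. Let $q\colon X_2\to B\times C_2$ be the normalized blowup of the intersection of the Cartier divisors $r(F\times C_2)$ and $r(B\times c)$.

The fibers of $q$ have dimension at most one, and over the generic point of $F\times c$ the map $q$ is the ordinary blowup. So it has a single exceptional divisor $E_2$. The strict transforms $F_2$ of $F\times C_2$ and $B_2$ of $B\times c$ are disjoint, and $rF_2$ is Cartier and $q$-ample. Hence $B_2\to B$ is finite and birational, so it is an isomorphism.

Glue $X_1$ and $X_2$ along $B\simeq B_2$. The result $X$ is demi-normal, and $rF_2$ is a Cartier divisor on it, ample over $B\times C$. The pullback of $K_{B\times C}+\Gamma\times C$ is $K_X+\Delta^+$, where $\Delta^+$ is the strict transform of $\Gamma\times C$ plus $bE_2$. Set $\Delta_X=\Delta^+-bF_2$. This gives an slc pair projective over $T$. Its different on each side of the conductor is $\Gamma$, because $F_2$ does not meet the conductor.

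Away from the image of $F$ in $T$, the pair is a product. There $R_X$ is, in even degrees, the Segre product of $P$ with the canonical ring of the stable curve $C$. It is finitely generated, since $P$ is so by Theorem~\ref{thm:gmm}.

It remains to show that $N_X$ contains the image of $F$. On $X_2$, the log canonical divisor is
\[
q^*\bigl(K_{B\times C_2}+B\times c+(\Gamma-bF)\times C_2\bigr)+bE_2.
\]
Its sections therefore have as residues exactly the elements of $Q:=R(B,\Gamma-bF)$. So a form $s$ on $X_1$ extends to $X$ if and only if $p_0\in Q$. Let $E_1$ be the divisor obtained by blowing up the generic point of $F\times c$ in $X_1$. Then
\[
\nu_{E_1}(s)=\min_k\bigl(\nu_F(p_k)+k\bigr).
\]
If $p_0\in Q$, then $\nu_F(p_0)\geq m>m\alpha$. Hence $\nu_{E_1}(s)>m\alpha$ for every $s$ that extends. On the other hand, the forms $p\otimes v_1$ extend, and they show that the infimum of $\nu_{E_1}(s)/m$ is $\alpha$. So $\sigma_{E_1}$ is not attained, and Lemma~\ref{lem:easy} concludes the proof.
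\end{proof}

\begin{example}
Apply the construction to $B=T=\mathbb A^1$ and $\Gamma=b\cdot[0]$, with $0<b<1$ rational. We obtain a normal crossing surface that is a family of stable curves over $T^0=\mathbb A^1\smallsetminus\{0\}$, with $N_X=\{0\}$. All log canonical centers meet $X^0$. The only log center on $D_X$ that misses $X^0$ is a point of minimal log discrepancy $1-b$. So Theorem~\ref{thm:main} fails if one tests only log canonical centers, or only centers of minimal log discrepancy at most a fixed constant smaller than $1$.
\end{example}

\begin{example}\label{ex:nonbig}
Let $T$ be a point, $B$ a curve of genus two, $F\in B$ a point, and $\Gamma=bF$ with $0<b\leq1$ rational. Repeat the blowup construction with $C_1=C_2=\PP^1$. On each component add a divisor $B\times c_i$, with $c_i\neq c$, to the boundary with coefficient one. In even degrees,
\[
R_{\Xbar}=R(B,bF)\times R(B,0),\qquad R_X=R(B,0).
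\]
Thus $R_X$ is finitely generated. However, $R_{\Xbar}$ is not finite over it, because every element of $R_X$ of positive degree vanishes along $F\times C_1$, while the log canonical divisor of $X_1$ is semi-ample. The pair $(Y,\Theta)$ of Theorem~\ref{thm:model} is obtained on $X_1$ by removing $b(F\times C_1)$ from the boundary.
\end{example}

\end{document}
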